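\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\p}{\partial}

\begin{document}
\title[A short proof of uniqueness with collapsing singularities]
{A short proof of the uniqueness of bubbling solutions with collapsing singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When two vortices of the mean field equation collapse, solutions can blow up without concentrating their mass. Lee and Lin proved that such solutions are determined by their limit, provided the limit is non-degenerate. Their argument rests on the sharp estimates of Lee, Lin, Tarantello and Yang. We give a short proof that needs none of these estimates. Apart from standard elliptic theory, it uses only the classification of the entire solutions of the Liouville equation and of its linearization. The main point is to subtract the logarithmic potential of the mass carried by the bubble. The Pohozaev identities then have no gradient terms on the boundary, and a description of the solutions up to $o(1)$ is enough.
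\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a compact Riemann surface of unit area, with area form $dv_g$ and Laplace--Beltrami operator $\Delta_M$. The subject of this paper is the mean field equation
\begin{equation}\label{mf}
\left\{\begin{aligned}
&\Delta_M u+\rho\Big(\frac{h_*e^{u}}{\int_Mh_*e^{u}dv_g}-1\Big)
=4\pi\sum_{i=1}^2(\delta_{q_i(t)}-1)+4\pi\sum_{i=3}^N\alpha_i(\delta_{q_i}-1),\\
&\textstyle\int_Mu\,dv_g=0.
\end{aligned}\right.
\end{equation}
Here $\rho>0$, $0<h_*\in C^3(M)$ and $\alpha_i\in\mathbb N$. The vortex points $q_1(t)\ne q_2(t)$ collapse, as $t\to0$, to a point $\q\notin\{q_3,\dots,q_N\}$. Solutions are of class $C^2$ once their logarithmic singularities are subtracted.

For fixed vortex points, the mass distribution $\rho h_*e^u/\int_Mh_*e^u$ of a blow up sequence concentrates at finitely many points \cite{bm,ls,bt}. Lin and Tarantello discovered that this can fail when vortices collapse. For \eqref{mf} the result is as follows.

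\medskip\noindent{\bf Theorem A.} \cite{lt,llty} {\em Let $\rho\notin8\pi\mathbb N$, and let $u_t$ be solutions of \eqref{mf} which blow up as $t\to0$. Then a subsequence converges, away from $\q$, to a solution of
\begin{equation}\label{lim}
\Delta_M w+(\rho-8\pi)\Big(\frac{h_*e^{w}}{\int_Mh_*e^{w}dv_g}-1\Big)
=4\pi\sum_{i=3}^N\alpha_i(\delta_{q_i}-1),\quad\int_Mw\,dv_g=0.
\end{equation}}

\begin{definition}
Let $w$ solve \eqref{lim}, and put $V=(\rho-8\pi)h_*e^w/\int_Mh_*e^wdv_g$. We call $w$ non-degenerate if $\psi=0$ is the only solution of
\begin{equation}\label{nondeg}
\Delta_M\psi+V\Big(\psi-\frac{\int_Mh_*e^w\psi\,dv_g}{\int_Mh_*e^w\,dv_g}\Big)=0,\qquad\int_M\psi\,dv_g=0.
\end{equation}
\end{definition}

Lee, Lin and Yang \cite{lly} constructed blow up solutions with a prescribed non-degenerate limit, and Lee and Lin \cite{ll} showed that they are unique. Our purpose is to give a simpler proof of the latter result.

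\begin{theorem}[Lee--Lin]\label{main}
Let $\rho\notin8\pi\mathbb N$, and let $w$ be a non-degenerate solution of \eqref{lim}. If $u_t^{(1)}$ and $u_t^{(2)}$ are blow up solutions of \eqref{mf} which both converge to $w$ in $C_{\rm loc}(M\setminus\{\q\})$, then $u_t^{(1)}=u_t^{(2)}$ for all small $t>0$.
\end{theorem}

The convergence means that $u_t^{(i)}-w\to0$ uniformly on compact subsets of $M\setminus\{\q\}$. Of the hypothesis on $\rho$ we only use $\rho\neq8\pi$. We do not use Theorem A. Besides standard elliptic theory, we quote only the following classical facts. Identify $\mathbb R^2$ with $\C$, and set
\[
Q_{\lambda,a}(x)=\frac{8\lambda^2}{(\lambda^2+|x-a|^2)^2}\quad(\lambda>0,\ a\in\C),\qquad\text{so that}\quad\int_\C Q_{\lambda,a}=8\pi.
\]

\noindent{\bf Theorem B.} \cite{cl,bp} {\em {\rm(i)} If $\Delta v+e^v=0$ in $\C$ and $\int_\C e^v<\infty$, then $e^v=Q_{\lambda,a}$ for some $\lambda$ and $a$.

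{\rm(ii)} Every bounded real solution of $\Delta Z+Q_{\lambda,a}Z=0$ in $\C$ has the form
\begin{equation}\label{kernel}
Z(x)=\frac{b_0(\lambda^2-|x-a|^2)+\operatorname{Re}\big(\bar b\,(x-a)\big)}{\lambda^2+|x-a|^2},\qquad b_0\in\mathbb R,\ b\in\C.
\end{equation}}

We keep the general scheme of \cite{ll}, which comes from Lin and Yan \cite{ly} and was applied to the mean field equation in \cite{bjly}. One normalizes the difference of two solutions, rescales it to obtain a function \eqref{kernel}, and shows with the help of Pohozaev identities that this function vanishes. For fixed vortex points, Wu and Zou \cite{wz} have recently shortened the proof in \cite{bjly} by refining the expansion of the solutions. In the collapsing case, \cite{ll} starts from the sharp estimates of \cite{llty} and derives rates for the difference of two solutions. It then treats $b_0$ with auxiliary test functions and a lemma from \cite{lly}, treats $b$ by expanding gradients in the neck between the bubble and the rest of $M$, and ends with a further blow up in that neck.

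Here we split off the logarithmic potential of the mass in a small disc around the bubble. Its contribution to the Pohozaev identities can be computed exactly, by the symmetrization of double integrals used for instance by Ohtsuka and Suzuki \cite{os}. So no gradient has to be expanded. The normalized difference turns out to be such a potential up to a uniformly small error. One identity says that its charge is negligible, which gives $b_0=0$ and also controls the neck. The other says that its dipole moment is negligible, which gives $b=0$.

This argument needs only the leading term of each solution (Lemma \ref{profile}). Finer expansions under the non-degeneracy assumption are in \cite{llty}, and an estimate with error $O(1)$ for general collapsing vortices is due to Tarantello \cite{tar}. We prove what we need directly. In doing so we follow the known device of improving a rough decay estimate by a Pohozaev identity, as in \cite{bclt}.

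Section \ref{pre} contains the Pohozaev identities and the analysis of a single sequence of solutions. In Section \ref{uni} we compare two sequences and prove Theorem \ref{main}.

\section{Preliminary}\label{pre}
Throughout, $t\to0$ along a sequence, we pass to subsequences freely, and $C$ denotes constants independent of $t$. Let $u_t$ be solutions of \eqref{mf} converging to $w$ in $C_{\rm loc}(M\setminus\{\q\})$. Write $V_t=\theta_th_*e^{u_t}$ and $V=\theta h_*e^w$, where the constants $\theta_t,\theta$ are fixed by $\int_MV_t\,dv_g=\rho$ and $\int_MV\,dv_g=\rho-8\pi$. Subtracting \eqref{lim} from \eqref{mf} gives
\begin{equation}\label{global}
\Delta_M(u_t-w)+V_t-V=4\pi(\delta_{q_1(t)}+\delta_{q_2(t)}).
\end{equation}
Testing with a nonnegative bump function supported away from $\q$, we get $\theta_t\to\theta$. Thus $\theta\geq0$, and $\theta>0$ because $\rho\ne8\pi$. Hence $V_t/V\to1$ locally uniformly in $M\setminus\{\q\}$. Comparing total masses, $V_t\,dv_g\rightharpoonup V\,dv_g+8\pi\delta_\q$.

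Take a conformal coordinate centered at $\q$, with range $B_2(0)\subset\C$, on a neighborhood which avoids $q_3,\dots,q_N$ and over which $V$ has integral less than $1/2$. Compose it with a rigid motion, depending on $t$, that places $q_1(t),q_2(t)$ at opposite points of the real axis. We may assume that these motions converge, and we rename the parameter so that the two points are $\pm t$. In the resulting coordinate $z$, let $e^{U}$ and $e^{k_t}$ be the densities of $V_t\,dv_g$ and $V\,dv_g$ with respect to Lebesgue measure, and let $B=B_1(0)$. We often omit the index $t$, as in $U$. Then $k_t\to k$ in $C^1(\overline B)$ for some function $k$, and
\begin{gather}
\Delta(U-k_t)+e^U-e^{k_t}=4\pi(\delta_t+\delta_{-t})\quad\text{in }B,\label{local}\\
U\to k\ \text{ in }C_{\rm loc}(\overline B\setminus\{0\}),\qquad e^U\rightharpoonup e^k+8\pi\delta_0,\qquad\int_Be^U\le8\pi+1.\label{conv}
\end{gather}
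Neither the coordinate nor $k$ depends on the choice of the solutions $u_t$.

Let $Lf(z)=-\frac1{2\pi}\int_\C\ln|z-y|f(y)\,dy$, where $dy$ is Lebesgue measure. For a disc $D\subseteq B$, define $R_D$ by
\begin{equation}\label{split}
U=\ln|z^2-t^2|^2+L(1_De^U)+R_D .
\end{equation}
Thus $R_D=R_B+L(1_{B\setminus D}e^U)$. We shall use the elliptic estimate
\begin{equation}\label{ell}
\|f\|_*:=\|f\|_{L^\infty(B)}+\|\nabla f\|_{L^\infty(B_{1/2}(0))}
\le C\big(\|\Delta f\|_{L^4(B)}+\|f\|_{L^\infty(\p B)}\big).
\end{equation}

\begin{lemma}\label{rem}
We have $\|R_B\|_*\le C$. If the discs $D$ shrink to $0$ and $e^U\le C$ in $B\setminus D$, then $\|R_D-k\|_*\to0$.
\end{lemma}
\begin{proof}
Apply \eqref{ell} to $R_D-k_t$, whose Laplacian is $e^{k_t}-1_{B\setminus D}e^U$ by \eqref{local}. For $D=B$, the Laplacian and the boundary values are bounded, by \eqref{conv}. In the second case the Laplacian tends to $0$ in $L^4$ by bounded convergence. The boundary values tend to $0$ because $\ln|z|=0$ on $\p B$.
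\end{proof}

Next come the Pohozaev identities. We write $\p=\frac12(\p_1-i\p_2)$ and
\[
F(z)=\p\ln|z^2-t^2|^2=\frac1{z-t}+\frac1{z+t}=\frac{2z}{z^2-t^2}.
\]

\begin{lemma}\label{poho}
Let $D=B_r(z_0)$ with $\overline D\subset B\setminus\{\pm t\}$, and let $m=\int_De^U$. Then
\begin{align}
\int_D(F+\p R_D)e^U&=\frac1{2r}\int_{\p D}\overline{(z-z_0)}\,e^Uds,\label{P1}\\
m-\frac{m^2}{8\pi}+\int_D(z-z_0)(F+\p R_D)e^U&=\frac r2\int_{\p D}e^Uds.\label{P2}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{split},
\[
\p e^{U(z)}=(F+\p R_D)(z)\,e^{U(z)}-\frac1{4\pi}\int_D\frac{e^{U(z)}e^{U(y)}}{z-y}\,dy.
\]
Multiply by $1$ or by $z-z_0$, integrate over $D$, and integrate by parts on the left. Exchanging $z$ and $y$ shows that the double integral equals $0$ in the first case and $m^2/2$ in the second.
\end{proof}

The following lemma on potentials will be applied both to one solution and to the difference of two.

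\begin{lemma}\label{pot}
Let $s=s_t\to0^+$ and $p=p_t\in B$, and let $f_t(p+sx)=s^{-2}\sigma_t(x)$. Suppose that $\sigma_t\to\sigma$ pointwise in $\C$, that $|\sigma_t(x)|\le C(1+|x|)^{-3}$, and that $(\ln s)\int_\C(\sigma_t-\sigma)\to0$. Then, uniformly for $z\in B$,
\[
Lf_t(z)=(L\sigma)\Big(\frac{z-p}s\Big)-\frac{\ln s}{2\pi}\int_\C\sigma+o(1).
\]
If moreover $\int_\C\sigma=0$, then $L\sigma(x)\to0$ as $|x|\to\infty$.
\end{lemma}
\begin{proof}
Put $x=(z-p)/s$ and $\eta=\sigma_t-\sigma$. The error, multiplied by $2\pi$, equals
\[
\int_\C\ln\frac{1+|x|}{|x-y|}\,\eta(y)\,dy-\ln(s+|z-p|)\int_\C\eta .
\]
The second term tends to $0$ uniformly by hypothesis. So does the first, because
\[
\Big|\ln\frac{1+|x|}{|x-y|}\Big|\le\ln(2+2|y|)+\ln^+\frac1{|x-y|},
\]
while $\eta\ln(2+2|y|)\to0$ in $L^1$ and $\eta\to0$ in $L^2$. If $\int\sigma=0$, then $2\pi L\sigma(x)=\int\ln\frac{1+|x|}{|x-y|}\sigma(y)\,dy$. The part $|x-y|<1$ of this integral is $O(|x|^{-3}\ln|x|)$ as $|x|\to\infty$, and the rest tends to $0$ by dominated convergence.
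\end{proof}

Now we locate the bubble. Let $p$ be a maximum point of $U$ in $\overline B$, and set
\[
\e=e^{-U(p)/2},\qquad d=\min\{|p-t|,|p+t|\},\qquad\sigma_t(x)=\e^2(1_Be^U)(p+\e x).
\]
Then $0\le\sigma_t\le1=\sigma_t(0)$ and $d>0$. By \eqref{conv}, $\e$, $p$ and $d$ tend to $0$.

\begin{lemma}\label{bubble}
We have $\e/d\to0$, $\sigma_t\to Q_{\sqrt8,0}$ locally uniformly, and
\begin{equation}\label{decay}
\sigma_t(x)\le C(1+\e|x|/d)^4(1+|x|)^{-7/2}\quad\text{in }\C.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{split} with $D=B$, for $p+\e x\in B$ we have
\begin{equation}\label{sig}
\sigma_t(x)=|P_t(x)|^2\exp\big(\Gamma_t(x)+R_B(p+\e x)-R_B(p)\big),
\end{equation}
where
\[
P_t(x)=\Big(1+\frac{\e x}{p-t}\Big)\Big(1+\frac{\e x}{p+t}\Big),\qquad
\Gamma_t(x)=\frac1{2\pi}\int_\C\ln\frac{|y|}{|x-y|}\,\sigma_t(y)\,dy.
\]
The triangle inequality gives
\begin{equation}\label{tri}
-\ln(1+|x|)-\ln^+\frac1{|y|}\le\ln\frac{|y|}{|x-y|}\le\ln(1+|x|)+\ln^+\frac1{|x-y|}.
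\end{equation}

Since $\sigma_t$ is bounded in $L^1\cap L^\infty$, we have $|\nabla\Gamma_t|\le C$; also $\Gamma_t(0)=0$. So \eqref{sig} shows that the polynomials $P_t$ are bounded on the unit disc. We may therefore assume that $P_t\to P$, $\Gamma_t\to\Gamma$ and $\sigma_t\to\sigma=|P|^2e^\Gamma$ locally uniformly, with $P(0)=1$. By \eqref{conv}, $\int\sigma\le8\pi$. The kernel in $\Gamma_t$ tends to $0$ as $|y|\to\infty$, so $\Gamma$ is given by the same integral with $\sigma$ in place of $\sigma_t$. Now \eqref{tri} yields $\Gamma\ge-4\ln(1+|x|)-C$. As $\sigma$ is integrable, $P$ must be constant. Thus $P_t\to1$, which means that $\e/d\to0$. Moreover $-\Delta\Gamma=e^\Gamma=\sigma\le1=\sigma(0)$, so $\sigma=Q_{\sqrt8,0}$ by Theorem B(i).

Fix $A$ with $\int_{|y|<A}\sigma>8\pi-1$. For small $t$ we then have $\int_{|y|<A}\sigma_t\ge8\pi-1$ and $\int_{|y|>A}\sigma_t\le2$. Using \eqref{tri} on $|y|>A$, we get for $|x|\ge2A$
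\[
2\pi\Gamma_t(x)\le(8\pi-1)\ln\frac{2A}{|x|}+2\ln(1+|x|)+C\le-7\pi\ln(1+|x|)+C.
\]
Together with \eqref{sig} and $\sigma_t\le1$, this proves \eqref{decay}.
\end{proof}

\begin{lemma}\label{profile}
Define $\lambda>0$ and $a\in\C$ by $8\lambda^2=e^{k(0)}$ and $2a=\p k(0)$. Then
\[
e^{U(z)}=(1+o(1))\,e^{k(z)}\,\frac{|z^2-t^2|^2}{(\lambda^2t^4+|z-at^2|^2)^2}\qquad\text{uniformly in }B.
\]
\end{lemma}
\begin{proof}
Let $D=B_{d/2}(p)$ and $m=\int_De^U$.

\emph{Step 1: the bubble lies midway between the vortices.} Lemma \ref{bubble}, dominated convergence and the radial symmetry of $Q_{\sqrt8,0}$ give $m\to8\pi$ and
\[
\int_D|z-p|e^U=O(\e),\quad\int_D(z-p)e^U=o(\e),\quad\int_D|z-p|^2e^U=O(\e^{3/2}d^{1/2}).
\]
For fixed $A\ge1$, \eqref{decay} also gives $e^U\le C_A\e^{3/2}d^{-7/2}$ in $B_{Ad}(p)\setminus D$, and in particular on $\p D$. Splitting the next integral at $|y-p|=Ad$, we find for $z\in D$
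\[
d\,|\nabla R_D(z)|\le Cd+d\int_{B\setminus D}\frac{e^{U(y)}}{|z-y|}\,dy\le Cd+C_A(\e/d)^{3/2}+\frac CA .
\]
Since $A$ is arbitrary, $\sup_D|\nabla R_D|=o(1/d)$. Also $|F^{(j)}|\le Cd^{-j-1}$ in $D$ for $j=0,1,2$. Insert these bounds in \eqref{P2} and \eqref{P1}, expanding $F$ to first order at $p$ in the latter. The result is
\begin{equation}\label{two}
m=8\pi+O(\e/d),\qquad\frac{2mp}{p^2-t^2}+\int_D\p R_D\,e^U=o(\e/d^2).
\end{equation}
In particular $p/(p^2-t^2)=o(1/d)$. As $|p^2-t^2|\le d(|p|+t)$, it follows that $p=o(t)$, and so $d/t\to1$.

\emph{Step 2: the terms of \eqref{split}.} If $0\le f\le\Lambda$ has compact support, then
\begin{equation}\label{sup}
Lf\le\frac{\ln\Lambda}{4\pi}\int_\C f+\frac14,
\end{equation}
because $-\ln|z-y|\le\frac12\ln\Lambda+\ln^+(\Lambda^{-1/2}/|z-y|)$. Evaluate \eqref{split}, for the disc $B$, at $z=p$, and use \eqref{sup} with $\Lambda=\e^{-2}$. This gives $2\ln\frac1\e\le4\ln t+5\ln\frac1\e+C$, that is, $\e^3\le Ct^4$. Hence $m-8\pi=O(\e^{1/4})$ by \eqref{two}, and Lemma \ref{pot} applies to $1_De^U$ with $s=\e$. Since $LQ_{\sqrt8,0}=-2\ln(8+|x|^2)$, we obtain
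\begin{equation}\label{almost}
e^U=(1+o(1))\,e^{R_D}\frac{|z^2-t^2|^2}{(8\e^2+|z-p|^2)^2}\qquad\text{uniformly in }B.
\end{equation}
The fraction is bounded in $B\setminus D$, by Step 1. Let $\Lambda=\max\{1,\sup_{B\setminus D}e^U\}$. As $\int_{B\setminus D}e^U\le2$, \eqref{sup} gives $R_D=R_B+L(1_{B\setminus D}e^U)\le C+\frac1{2\pi}\ln\Lambda$. Then \eqref{almost} gives $\Lambda\le C\Lambda^{1/(2\pi)}$, so $\Lambda\le C$. By Lemma \ref{rem}, $\|R_D-k\|_*\to0$.

\emph{Step 3: the parameters.} At $z=p$, \eqref{almost} reads $\e^{-2}=(1+o(1))e^{k(0)}t^4/(64\e^4)$. Thus $8\e^2/t^4\to\lambda^2$. In particular $\e/d^2$ is bounded, so the second relation in \eqref{two} becomes $2p/(p^2-t^2)+\p k(0)\to0$. Thus $p/t^2\to a$. Substituting these limits in \eqref{almost} proves the lemma.
\end{proof}

\section{Uniqueness of the blow up solutions}\label{uni}
Suppose that Theorem \ref{main} fails, so that $u_t^{(1)}\ne u_t^{(2)}$ along a sequence $t\to0$. A superscript $(i)$ marks the objects of Section \ref{pre} attached to $u_t^{(i)}$. From now on
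\[
D=B_{t/2}(0),\qquad m^{(i)}=\int_De^{U^{(i)}},\qquad Q=Q_{\lambda,a}.
\]
Lemma \ref{profile} holds for both solutions with the same $\lambda$ and $a$. Hence
\begin{equation}\label{bounds}
\begin{gathered}
e^{U^{(i)}}\le C\ \text{ in }B\setminus D,\qquad t^4e^{U^{(i)}(t^2x)}\le C(1+|x|)^{-4}\ \text{ for }t^2x\in D,\\
t^4e^{U^{(i)}(t^2x)}\to Q(x)\ \text{ locally uniformly in }\C.
\end{gathered}
\end{equation}
With Lemma \ref{rem}, this gives
\begin{equation}\label{cons}
m^{(i)}\to8\pi,\qquad\int_D|z|e^{U^{(i)}}=O(t^2),\qquad\|R_D^{(i)}-k\|_*\to0.
\end{equation}

The function $\ln(V_t^{(1)}/V_t^{(2)})$ differs from $u_t^{(1)}-u_t^{(2)}$ by a constant. So it is continuous on $M$, and its supremum norm $\kappa$ is positive because both solutions have mean zero. Set
\[
\zeta=\frac1\kappa\ln\frac{V_t^{(1)}}{V_t^{(2)}}\ \text{ on }M,\qquad
\nu=\frac{e^{U^{(1)}}-e^{U^{(2)}}}\kappa,\quad\omega=\frac{R_D^{(1)}-R_D^{(2)}}\kappa\ \text{ in }B.
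\]
Then $\|\zeta\|_{L^\infty(M)}=1$. By \eqref{global} and the mean value theorem,
\begin{equation}\label{lin}
-\Delta_M\zeta=c\,\zeta\ \text{ on }M,\qquad-\Delta\zeta=\nu=\gamma\,\zeta\ \text{ in }B,
\end{equation}
where $c$ lies between $V_t^{(1)}$ and $V_t^{(2)}$, and $\gamma$ lies between $e^{U^{(1)}}$ and $e^{U^{(2)}}$. By \eqref{split},
\begin{equation}\label{rep}
\zeta=L(1_D\nu)+\omega\quad\text{in }B.
\end{equation}

\begin{lemma}\label{outer}
We have $\zeta\to0$ in $C_{\rm loc}(M\setminus\{\q\})$, and $\|\omega\|_*\to0$.
\end{lemma}
\begin{proof}
By \eqref{lin}, a subsequence of $\zeta$ converges in $C_{\rm loc}(M\setminus\{\q\})$ to a bounded solution $\zeta_0$ of $\Delta_M\zeta_0+V\zeta_0=0$. The singularity at $\q$ is removable, so $\int_MV\zeta_0\,dv_g=0$. Put $\psi=\zeta_0-\int_M\zeta_0\,dv_g$. Then the bracket in \eqref{nondeg} equals $\zeta_0$, so $\psi$ solves \eqref{nondeg}. Hence $\psi=0$, and therefore $\zeta_0=0$.

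It follows from \eqref{bounds} and bounded convergence that $-\Delta\omega=1_{B\setminus D}\gamma\zeta\to0$ in $L^4(B)$. On $\p B$ both $\zeta$ and $L(1_D\nu)$ tend to $0$, the latter because $\int_D|\nu|\le C$ and $\ln|z|=0$ there. Now apply \eqref{ell}.
\end{proof}

The next lemma takes the place of the Pohozaev computations in \cite{ll}, where a version of its first estimate also appears.

\begin{lemma}\label{moments}
We have $\int_D\nu=O(t)$ and $\int_DF\nu\to0$.
\end{lemma}
\begin{proof}
Subtract the identities of Lemma \ref{poho} for the two solutions and divide by $\kappa$. Since $|\nu|\le C$ on $\p D$, we get
\[
\int_DE=O(t),\qquad\Big(1-\frac{m^{(1)}+m^{(2)}}{8\pi}\Big)\int_D\nu+\int_DzE=O(t^2),
\]
where
\[
E=(F+\p R_D^{(1)})\,\nu+\p\omega\,e^{U^{(2)}}.
\]
In $D$ we have $|E|\le Ct^{-1}(e^{U^{(1)}}+e^{U^{(2)}})$, so $\int_DzE=O(t)$ by \eqref{cons}. The coefficient of $\int_D\nu$ tends to $-1$, and the first claim follows. Next, $\p R_D^{(1)}\to\p k(0)$ and $\p\omega\to0$ uniformly in $D$. Therefore
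\[
\int_DF\nu=\int_DE-\p k(0)\int_D\nu+o(1)=o(1).\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By \eqref{bounds} and \eqref{lin}, a subsequence of $\zeta(t^2x)$ converges locally uniformly to a bounded solution $Z$ of $\Delta Z+QZ=0$, which has the form \eqref{kernel}. The functions $t^4(1_D\nu)(t^2x)$ converge to $QZ$ and are dominated by $C(1+|x|)^{-4}$. For $t^2x\in D$, the function $F(t^2x)=2x/(t^2x^2-1)$ is bounded by $3|x|$, and it tends to $-2x$. So Lemma \ref{moments} and dominated convergence give
\begin{equation}\label{zero}
\int_\C QZ=0,\qquad\int_\C x\,QZ=0.
\end{equation}
Since $\int_D\nu=O(t)$, Lemma \ref{pot} applies to $1_D\nu$ with $s=t^2$ and $p=0$. By \eqref{rep} and Lemma \ref{outer},
\begin{equation}\label{unif}
\zeta(z)=L(QZ)(z/t^2)+o(1)\qquad\text{uniformly in }B.
\end{equation}
In particular $Z=L(QZ)$, which tends to $0$ at infinity by Lemma \ref{pot}. Hence $b_0=0$. Now \eqref{zero} and \eqref{kernel} give
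\[
0=\int_\C(x-a)\,QZ=\frac b2\int_\C\frac{|x-a|^2\,Q}{\lambda^2+|x-a|^2},
\]
so $b=0$ as well. Thus $Z=0$, and $\zeta\to0$ uniformly in $B$ by \eqref{unif}. Together with Lemma \ref{outer}, this contradicts $\|\zeta\|_{L^\infty(M)}=1$.
\end{proof}

\end{document}
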